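# Limit Laws and a Phase Transition for the Linking Number of Random Fourier Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the asymptotic behaviour of the linking number of two independent Gaussian Fourier curves in $\mathbb R^3$, truncated at frequency $N$, whose $k$th coefficients have standard deviation $k^{-a}$. We cover every $a>1/2$, which is the whole range in which the series converge. First, for $a<7/6$ the linking number divided by $N^{7/4-3a/2}$ has a mixed normal limit, whose variance is an explicit multiple of the intersection local time of the limiting loops. Second, for $a\ge7/6$ the linking number is almost surely constant for all large $N$, although the limiting loops are continuously differentiable only when $a>3/2$. Third, we identify the limiting probability of each value of the linking number. No Markov property is available, so the proofs use a martingale indexed by frequency.

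## 1 Introduction

Two disjoint smooth loops keep their linking number under small perturbations, so it can be read off from any sufficiently fine approximation. Rough loops may touch. Each refinement of an approximation can then pass one strand through the other in many places, and the signed count of these passages need not settle down.

This paper considers the loops
$$X_N(s)=\sum_{k=1}^Nk^{-a}(\xi_k\cos ks+\xi_k'\sin ks),\qquad Y_N(t)=z+\sum_{k=1}^Nk^{-a}(\eta_k\cos kt+\eta_k'\sin kt),\tag{1.1}$$
with independent Gaussian coefficients in $\mathbb R^3$. The model was studied by Rivin (2016), who attributes a version of it to Thurston. He showed that the expected number of crossings of the limiting curve is finite when $a>3/2$. For slower decay he considered the truncated series and reported simulations. Westenberger (2016) gave an integral formula for the second moment of the linking number in a class of models that includes (1.1). Limit laws for the linking number are known in combinatorial models (Even-Zohar, Hass, Linial and Nowik, 2016; Barthel and Kotorii, 2025; see Even-Zohar, 2017, for a survey). To our knowledge, none has been obtained for (1.1) with slowly decaying coefficients.

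When $a=1$, (1.1) describes two ideal ring polymers with $N$ modes, and the question of how their linking number is distributed goes back to Edwards (1968). The physics literature has concentrated on the second moment (e.g. Ferrari, Kleinert and Lazzizzera, 2000; Otto, 2004). The closest rigorous result is that of Yor (1992, Ch. 7). He showed that a stochastic Gauss integral of two Brownian paths, cut off at small distances, is asymptotically mixed normal, with variance proportional to their intersection local time. That integral is not a topological invariant, and its analysis uses the independence of Brownian increments. For fractional Brownian motions, Nualart and Xu (2014) obtained mixed normal limits for integrable functions of the difference of two paths, for a restricted range of the Hurst index. The Gauss integrand is of a different kind: its kernel is not integrable, and it involves velocities that diverge with $N$.

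We find the limit law of the linking number itself for every $a>1/2$. Two technical results make this possible. The first is an exact formula for its conditional expectation given the low frequencies. This is a smoothed Gauss integral, and the resulting martingale has a quadratic variation that involves only near contacts of the loops. The second is a law of large numbers for that quadratic variation. Martingale differences that are smoothed by the randomness not yet revealed have been used for additive functionals of long memory time series by Jeganathan (2008) and Duffy (2015). There the information is revealed in order of time; here it is revealed in order of frequency.

**Notation.** $\mathbb T_n:=\mathbb R/2\pi n\mathbb Z$ and $\mathbb T:=\mathbb T_1$. On a circle, $|\tau|$ is the distance to $0$. We write $\langle\cdot\rangle:=1+|\cdot|$. The density of $N(0,w\,\mathrm{Id})$ on $\mathbb R^3$ is $\varphi_w$. Superscripts denote coordinates, and $[M]$ is quadratic variation. $A\lesssim B$ means $A\le CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$.

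## 2 Discussion of results

### 2.1 Model and assumptions

The following is maintained throughout.

**Assumption 1.**

(i) The vectors $\xi_k,\xi_k',\eta_k,\eta_k'$ are independent and standard normal in $\mathbb R^3$, and $z\in\mathbb R^3$ is fixed.

(ii) $H:=a-\tfrac12>0$.

Almost surely $X_N$ and $Y_N$ converge uniformly to loops $X$ and $Y$, which are Hölder continuous of every order below $H\wedge1$ (Kahane, 1985). For $r=(s,t)\in\mathbb T^2$ put $Z_N(r):=X_N(s)-Y_N(t)$ and $Z(r):=X(s)-Y(t)$. Let $\mathcal F_n$ be generated by the coefficients with $k\le n$.

Since $Z_N$ is Lipschitz and $Z_N(r)$ has a bounded density, a covering argument shows that $X_N$ and $Y_N$ are almost surely disjoint. Their linking number is
$$\mathrm{Lk}_N=\int_{\mathbb T^2}G(Z_N(r))\cdot\big(\dot X_N(s)\times\dot Y_N(t)\big)\,dr,\qquad G(x):=\frac{x}{4\pi|x|^3}.\tag{2.1}$$
When $X$ and $Y$ are disjoint, their linking number $\mathrm{Lk}(X,Y)$ is defined by homotopy.

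**Remark 2.1.** For $H<1$, $X$ is a periodic analogue of fractional Brownian motion with Hurst index $H$. Gaussian chains with $H=1/3$ have been proposed as models of crumpled polymers (Polovnikov, Nechaev and Tamm, 2018).

### 2.2 Intersections of the limiting loops

Let $I$ be the event that $X$ and $Y$ meet, and put $c_*:=\sum_kk^{-2a}$. Let $p(r,r')$ be the density of $(Z(r),Z(r'))$ at the origin.

**Proposition 2.1.**

(i) *If $H<2/3$, then $\int_{\mathbb T^2}\varphi_\varepsilon(Z(r))\,dr$ converges in $L^2$, as $\varepsilon\downarrow0$, to a limit $\alpha$ with*
$$\mathbb E\alpha=(2\pi)^2\varphi_{2c_*}(z),\qquad \mathbb E\alpha^2=\int_{\mathbb T^4}p.$$
*The events $\{\alpha>0\}$ and $I$ coincide almost surely.*

(ii) *If $H\ge2/3$, then $\mathbb P(I)=0$.*

**Remark 2.2.** The variable $\alpha$ is the intersection local time. For fractional Brownian motions its existence is due to Nualart and Ortiz-Latorre (2007). Non-intersection at the critical index is a result of the type proved by Talagrand (1998) and Dalang, Mueller and Xiao (2017). Section 6 gives a proof for the present model, using Talagrand's idea of selecting scales at which the oscillation is small.

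### 2.3 Order estimates

Let $M_n:=\mathbb E[\mathrm{Lk}_N\mid\mathcal F_n]$ and $V_N:=\int_{\mathbb R^3}\mathbb E\,\mathrm{Lk}_N^2\,dz$. For an even function $f$ on a circle or line $\mathbb D$, define
$$\Phi(f):=\frac{3}{8(2\pi)^{3/2}}\int_{\mathbb D^2}\frac{f'(\tau_1)^2f'(\tau_2)^2}{(f(\tau_1)+f(\tau_2))^{5/2}}\,d\tau_1\,d\tau_2 .$$
We apply this to
$$f_N(\tau):=2\sum_{k\le N}\frac{1-\cos k\tau}{k^{1+2H}}\ \text{ on }\mathbb T,\qquad f_*(\tau):=2\int_0^1\frac{1-\cos\lambda\tau}{\lambda^{1+2H}}\,d\lambda\ \text{ on }\mathbb R.$$

**Theorem 2.1.** *Suppose $H<1$.*

(i) *For $2\le n<N$, with constants depending only on $H$, we have $\mathbb EM_2^2\lesssim\langle z\rangle^{-4}$ and*
$$\mathbb E(M_{n+1}-M_n)^2\lesssim e^{-c|z|^2}\,n^{1-3H}\Big[1+\Big(\frac n{N-n}\Big)^{1/2}\Big].\tag{2.2}$$

(ii) *$V_N=(2\pi)^2\Phi(f_N)$. If $H<2/3$, then $N^{3H-2}V_N\to(2\pi)^2\sigma_H^2$, where $\sigma_H^2:=\Phi(f_*)\in(0,\infty)$. If $H=2/3$, then $V_N\asymp\log N$. If $H>2/3$, then $V_N$ is bounded.*

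See Section 5 for the proof. Averaging the squared linking number over translations is a classical device (e.g. Duplantier, 1981). Here it serves to identify the constant $\sigma_H$.

### 2.4 Limit laws

**Theorem 2.2.**

(i) *Suppose $1/2<a<7/6$. Then*
$$N^{-(1-3H/2)}\,\mathrm{Lk}_N\ \longrightarrow\ \sigma_H\,\alpha^{1/2}\,\mathcal N\quad\text{stably in law},$$
*where $\mathcal N$ is standard normal and independent of $(X,Y)$. Moreover, $N^{3H-2}\,\mathbb E\,\mathrm{Lk}_N^2\to\sigma_H^2\,\mathbb E\alpha$.*

(ii) *Suppose $a\ge7/6$. Then almost surely $\mathrm{Lk}_N=\mathrm{Lk}(X,Y)$ for all large $N$.*

(iii) *For every $a>1/2$ and every integer $k$,*
$$\mathbb P\{\mathrm{Lk}_N=k\}\to\mathbb P\big(I^c\cap\{\mathrm{Lk}(X,Y)=k\}\big).$$

Stable convergence means that the convergence holds jointly with any $\sigma(X,Y)$-measurable variable. See Section 6 for the proof.

**Remark 2.3.** The rate has a simple interpretation. Cut each loop into $N$ arcs, each of diameter about $N^{-H}$. Of the order of $N^{2-3H}\alpha$ pairs of arcs then come into contact, and each pair contributes a random sign. The rate is $N^{1/4}$ for ideal rings and $N^{1/2}$ when $H=1/3$.

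**Remark 2.4.** At $a=7/6$ the linking number converges almost surely, yet $V_N$ diverges. The second moment is therefore carried by rare configurations at this exponent.

**Remark 2.5.** We do not treat $a\le1/2$, where there are no limiting loops. Nor do we treat non-Gaussian coefficients.

## 3 Preliminaries

This section sets up the martingale and states four lemmas, which are proved in the Appendix. Here $H<1$, and we put
$$\kappa:=3H/2,\qquad\beta:=1\wedge(2-2H),\qquad\text{so that}\quad\kappa+\beta>1,\quad\beta\ge1-H.$$

Realise each coefficient in (1.1) as the value at time $1$ of a Brownian motion in $\mathbb R^3$, these motions being independent. Fix integers $2\le n<n'\le N$ and a number $\Lambda$ with $n'\le\Lambda n$. Constants may depend on $H$ and $\Lambda$.

For $u\in[0,1]$, put $\theta_k:=1$ for $k\le n$, $\theta_k:=u$ for $n<k\le n'$, and $\theta_k:=0$ otherwise. Let $\mathcal G_u$ be generated by the motions of frequency $k$ up to time $\theta_k$, for all $k$. Suppressing $u$, define the rescaled loops on $\mathbb T_n$ by
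$$x(s):=n^H\mathbb E[X_N(s/n)\mid\mathcal G_u],\qquad y(t):=n^H\mathbb E[Y_N(t/n)\mid\mathcal G_u].$$
Also define
$$w:=2n^{2H}\sum_{k\le N}(1-\theta_k)k^{-1-2H},\qquad K(\tau):=n^{2H}\sum_{n<k\le n'}k^{-1-2H}\cos\frac{k\tau}n .$$
Then $w\lesssim1$. Summation by parts gives
$$|K(\tau)|\lesssim\frac{n'-n}{n}\wedge\frac1{|\tau|}.\tag{3.1}$$
For $r_j=(s_j,t_j)\in\mathbb T_n^2$, put
$$J(r):=\varphi_w(x(s)-y(t))\,\dot x(s)\times\dot y(t),$$
$$F(r_1,r_2):=[K(s_1-s_2)+K(t_1-t_2)]\,J(r_1)\cdot J(r_2),\qquad Q_u:=\int_{\mathbb T_n^4}F .$$

**Lemma 3.1.** *The process $M^u:=\mathbb E[\mathrm{Lk}_N\mid\mathcal G_u]$ is a continuous martingale with $M^0=M_n$, $M^1=M_{n'}$ and $[M]_1=\int_0^1Q_u\,du$. For $u<1$,*
$$M^u=\int_{\mathbb T_n^2}(G*\varphi_w)(x(s)-y(t))\cdot(\dot x(s)\times\dot y(t))\,dr.\tag{3.2}$$

Each coordinate of $x$, and of $y$, has the variogram
$$v(\tau):=2n^{2H}\sum_k\theta_kk^{-1-2H}\Big(1-\cos\frac{k\tau}n\Big).$$
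In particular, $\operatorname{cov}(\dot x^1(0),x^1(\tau))=v'(\tau)/2$ and $\operatorname{cov}(\dot x^1(0),\dot x^1(\tau))=v''(\tau)/2$.

**Lemma 3.2.**

(i) *$\operatorname{var}x^1(s)\asymp n^{2H}$ and $v(\tau)\asymp|\tau|^2\wedge|\tau|^{2H}$.*

(ii) *$|v'(\tau)|\lesssim\langle\tau\rangle^{2H-1}$ and $|v''(\tau)|\lesssim\langle\tau\rangle^{-\beta}$.*

(iii) *If the arc $[\tau_1,\tau_2]$ has length $g$ and lies at distance $d\ge1$ from $0$, then $|v'(\tau_2)-v'(\tau_1)|\lesssim\langle g\rangle^Hd^{H-1}$.*

Next take $\mathbf s=(s_1,\dots,s_m)\in\mathbb T_n^m$. Put $W_j:=x^1(s_j)+\zeta_j$, where the $\zeta_j$ are independent $N(0,w/2)$ variables, independent of everything else. Let $\Sigma(\mathbf s)$ be the covariance matrix of $(W_j)$. Let $\pi_j$ be the $L^2$ norm of the projection of $\dot x^1(s_j)$ onto the span of $W_1,\dots,W_m$, and put $\rho_j:=\min_{i\ne j}\langle s_i-s_j\rangle$.

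When $m=4$, cut the circle at a longest gap between the points. Let $g_1-1$, $g_2-1$, $g_3-1$ be the lengths of the other three gaps, in order.

**Lemma 3.3.**

(i) *If $m=2$ and $w>0$, then $\det\Sigma\gtrsim n^{2H}(w+v(s_2-s_1))$ and $\pi_j\lesssim\rho_j^{H-1}$.*

(ii) *If $m=4$ and $w\asymp1$, then $\det\Sigma\gtrsim n^{2H}(g_1g_2g_3)^{2H}$ and $\pi_j\lesssim\rho_j^{H-1}$. With the points labelled in order and $b_l:=\sum_{j>l}c_j$,*
$$\operatorname{var}\sum_jc_jW_j\gtrsim n^{2H}b_0^2+\sum_{l=1}^3g_l^{2H}b_l^2.\tag{3.3}$$

Inequality (3.3) is a form of local nondeterminism (Berman, 1973), and its proof adapts the test function argument of Pitt (1978). Now define
$$\Gamma(\mathbf s):=\sum_{\mathcal P}\ \prod_{\{i,j\}\in\mathcal P}\langle s_i-s_j\rangle^{-\beta}\prod_{j\notin\bigcup\mathcal P}\rho_j^{H-1},\qquad D(\mathbf s):=(\det\Sigma(\mathbf s))^{-3/4}\,\Gamma(\mathbf s).$$
Here $\mathcal P$ ranges over all collections of disjoint pairs from $\{1,\dots,m\}$, including the empty one.

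**Lemma 3.4.** *In either case of Lemma 3.3, and for any coordinates $a_1,\dots,a_m$,*
$$\Big|\mathbb E\prod_{j=1}^mJ^{a_j}(r_j)\Big|\lesssim e^{-c|z|^2}\,\frac{\Gamma(\mathbf s)\Gamma(\mathbf t)}{\det(\Sigma(\mathbf s)+\Sigma(\mathbf t))^{3/2}}\lesssim e^{-c|z|^2}D(\mathbf s)D(\mathbf t).\tag{3.4}$$
*This remains true if $n^Hh(\cdot/n)$ is added to $x$ and $n^H\tilde h(\cdot/n)$ to $y$, for fixed trigonometric polynomials $h,\tilde h$. The constants then depend on $h$ and $\tilde h$.*

When $m=2$ and $\tau=s_2-s_1$, Lemma 3.3 gives
$$D(\mathbf s)\lesssim n^{-\kappa}(w+v(\tau))^{-3/4}\langle\tau\rangle^{-\beta}.\tag{3.5}$$

## 4 Controlling the quadratic variation

In this section $H<2/3$, so that $\kappa<1$. Fix $\delta\in(0,1/3)$, and take $n=\lfloor\delta N\rfloor$ and $n'=\lfloor(1-\delta)N\rfloor$. Then $w\asymp1$ for large $N$. Constants may depend on $\delta$ and $z$, but not on $u$ or $N$.

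**Proposition 4.1.** *There is a constant $\sigma_\delta\ge0$, not depending on $z$, such that $N^{3H-2}[M]_1\to\sigma_\delta^2\alpha$ in $L^2$.*

Two lemmas are needed. The first gives the pointwise limits of the relevant integrands.

**Lemma 4.1.** *For each $u$ there is a function $\gamma$ on $\mathbb R^2$, not depending on $z$, with the following properties. For $r=(s,t)\in\mathbb T^2$ and $\tau\in\mathbb R^2$, and with the loops shifted as in Lemma 3.4,*
$$n^{3H}\,\mathbb EF(nr,nr+\tau)\to\gamma(\tau)\,\varphi_{2c_*}(h(s)-\tilde h(t)-z).\tag{4.1}$$
*Without shifts, if $r$ and $r'$ differ in both coordinates,*
$$n^{6H}\,\mathbb E\big[F(nr,nr+\tau)F(nr',nr'+\tau')\big]\to\gamma(\tau)\gamma(\tau')\,p(r,r').\tag{4.2}$$

The second shows that $D$ concentrates on configurations made of two tight pairs. Let $P=\{\{1,j\},\{k,l\}\}$, with $k<l$, be one of the three partitions of $\{1,2,3,4\}$ into pairs. For $L\ge1$ and $\varepsilon>0$, put
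$$E_P:=\{\mathbf s\in\mathbb T_n^4:\ |s_1-s_j|\le L,\ |s_k-s_l|\le L,\ |s_1-s_k|\ge\varepsilon n\},\qquad E:=\bigcup_PE_P.$$
For large $n$ the three sets $E_P$ are disjoint.

**Lemma 4.2.** *We have $\int_{\mathbb T_n^4}D\lesssim n^{2-3H}$, and*
$$\limsup_{N\to\infty}n^{3H-2}\int_{E^c}D\lesssim L^{-H/2}+\varepsilon^{1-\kappa}.$$

We deduce the proposition first, and then prove the lemmas.

*Proof of Proposition 4.1.* Fix $u$ and put $\tilde Q:=n^{3H-2}Q_u$. By (3.4) and Lemma 4.2, $\mathbb E\tilde Q^2\lesssim1$ uniformly in $u$ and $N$. It therefore suffices to show that $\tilde Q\to q\alpha$ in $L^2$, where $q=q(u):=\int\gamma$. The proposition then follows by dominated convergence, with $\sigma_\delta^2=\delta^{2-3H}\int_0^1q(u)\,du$.

*(a) Correlation with $\alpha$.* By (3.4) and (3.5), the left side of (4.1) is bounded by a constant times $\langle\tau_1\rangle^{-\kappa-\beta}\langle\tau_2\rangle^{-\kappa-\beta}$, which is integrable. Hence $\gamma$ is integrable, and for the shifted loops
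$$\mathbb E\tilde Q\to q\int_{\mathbb T^2}\varphi_{2c_*}(h(s)-\tilde h(t)-z)\,dr .$$
By the Cameron–Martin formula, this says that $\mathbb E[\tilde Qe^\ell]\to q\,\mathbb E[\alpha e^\ell]$ for every finite linear combination $\ell$ of the coordinates of the coefficients. These exponentials span a dense subspace of $L^2(\sigma(X,Y))$, and $\tilde Q$ is bounded in $L^2$. Thus $\mathbb E[\tilde Q\alpha]\to q\,\mathbb E\alpha^2$.

*(b) The second moment.* We have
$$\mathbb E\tilde Q^2=n^{6H-4}\int\mathbb E[F(r_1,r_2)F(r_3,r_4)]\,d\mathbf s\,d\mathbf t .$$
By (3.4) and Lemma 4.2, the complement of $E\times E$ contributes $O(L^{-H/2}+\varepsilon^{1-\kappa})$ in the limit.

Now fix $L$ and $\varepsilon$. Each set $E_P\times E_{P'}$ has measure $O(n^4)$. Let $\Pi_P$ be the orthogonal projection of $\mathbb R^4$ onto the vectors that are constant on the blocks of $P$. On $E_P$ we have $g_2\gtrsim n$, so (3.3) and $w\asymp1$ give
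$$\Sigma(\mathbf s)\gtrsim n^{2H}\Pi_P+\mathrm{Id}$$
as quadratic forms. Write $P_0:=\{\{1,2\},\{3,4\}\}$. There are three cases.

- If $P\ne P'$, then $\Pi_P+\Pi_{P'}$ has rank three. By the first inequality in (3.4), the integrand is $O(n^{-9H})$, so the contribution vanishes.
- If $P=P'\ne P_0$, then (3.4) gives $O(n^{-6H})$ for the product of the four factors $J$. Both $|s_1-s_2|$ and $|t_1-t_2|$ are of order $n$, so (3.1) supplies a further factor $O(1/n)$. The contribution again vanishes.
- If $P=P'=P_0$, the integrand is $O(n^{-6H})$. By (4.2) and bounded convergence, the contribution tends to
$$\Big(\int_{[-L,L]^2}\gamma\Big)^2\int_{|s-s'|\ge\varepsilon,\ |t-t'|\ge\varepsilon}p(r,r')\,dr\,dr'.$$

Letting $L\to\infty$ and $\varepsilon\to0$ gives $\mathbb E\tilde Q^2\to q^2\mathbb E\alpha^2$. Together with (a), this yields $\mathbb E(\tilde Q-q\alpha)^2\to0$. ∎

*Proof of Lemma 4.1.* As $N\to\infty$, $w$ converges to a positive limit. The functions $K,v,v',v''$ converge locally uniformly, being Riemann sums. Put
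$$\Delta:=x(\tau_1)-x(0)-y(\tau_2)+y(0),\qquad U:=(\dot x(0)\times\dot y(0))\cdot(\dot x(\tau_1)\times\dot y(\tau_2)).$$
Then the limit
$$\gamma(\tau):=\lim_{N\to\infty}[K(\tau_1)+K(\tau_2)]\,\mathbb E[\varphi_{2w}(\Delta)U]$$
exists and does not depend on $z$.

Consider (4.2). Let $(\Delta,U)$ and $(\Delta',U')$ now denote the corresponding variables based at $nr$ and $nr'$. They are functions of the velocities within a bounded distance of those points. Let $A$ be the pair of values of $n^{-H}(x-y)$ at $nr$ and $nr'$, and let $p_n$ be its density. The mean and covariance of $A$ converge to those of the nondegenerate vector $(Z(r),Z(r'))$.

Apart from the factors $K$, the left side of (4.2) equals
$$\int_{\mathbb R^6}p_n(n^{-H}\omega)\,\varphi_w(\omega_1)\varphi_w(\omega_2)\,\mathbb E\big[\varphi_w(\omega_1+\Delta)U\,\varphi_w(\omega_2+\Delta')U'\,\big|\,A=n^{-H}\omega\big]\,d\omega .$$
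By Lemma 3.2(ii), the covariance of $A$ with any velocity is $O(n^{-H}+n^{H-1})$. The covariance between a velocity near $nr$ and one near $nr'$ is $O(n^{-\beta})$. So the conditional law of the two groups converges to the product of their unconditional limits, and the conditional expectation grows at most polynomially in $\omega$. Dominated convergence and the identity $\int\varphi_w(\omega_1)\varphi_w(\omega_1+\Delta)\,d\omega_1=\varphi_{2w}(\Delta)$ give (4.2).

The same argument with one base point gives (4.1), since the shifts change the velocities by only $O(n^{H-1})$. ∎

*Proof of Lemma 4.2.* Consider one term of $\Gamma$. If the two outermost points are not paired with each other, they contribute at most $(g_1g_3)^{H-1}$, since $\beta\ge1-H$. If they are paired with each other, they contribute at most $g_{\max}^{-\beta}$, and the inner points contribute at most $g_{\min}^{-\beta}$. Lemma 3.3 therefore gives
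$$D(\mathbf s)\lesssim n^{-\kappa}(g_1g_2g_3)^{-\kappa}\big[(g_1g_3)^{H-1}+(g_{\min}g_{\max})^{-\beta}\big].$$
Integrating over the position of the first point gives a factor $2\pi n$. So we must compare the integral over the gaps with $n^{1-\kappa}$.

For the second term, integrate over the smallest gap, using $\kappa+\beta>1$, and then over the middle one. What remains is
$$\int_1^{Cn}g^{1-2\kappa-\beta}\,dg=o(n^{1-\kappa}).$$
The first term is $(g_1g_3)^{-1-H/2}g_2^{-\kappa}$, whose integral is $O(n^{1-\kappa})$. On $E^c$ we have $g_1>L$, $g_3>L$ or $g_2\le\varepsilon n+1$. These restrictions gain the factors $L^{-H/2}$, $L^{-H/2}$ and $\varepsilon^{1-\kappa}$ respectively. ∎

## 5 Proofs of the order estimates

### 5.1 Martingale increments

For $n=2$ and $u=0$ we have $w\asymp1$, so $|G*\varphi_w|\lesssim\langle\cdot\rangle^{-2}$. The bound on $\mathbb EM_2^2$ follows from (3.2).

For (2.2), take $n'=n+1$ and $\Lambda=2$. Then
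$$|K|\lesssim1/n,\qquad w\gtrsim1\wedge\frac{N-n-u}{n}.$$
By Lemma 3.2(i) and $\kappa+\beta>1$, the integral of the right side of (3.5) over $\tau$ is $O(n^{-\kappa}w^{-1/4})$. Hence (3.4) gives
$$\mathbb EQ_u\lesssim e^{-c|z|^2}\,n^{-1}\cdot n^2\cdot n^{-3H}w^{-1/2}.$$
Integrating over $u$ and applying Lemma 3.1 proves (2.2).

Summing (2.2) over $n$ shows that $\langle z\rangle^4\,\mathbb E\,\mathrm{Lk}_N^2$ is
$$O(N^{2-3H}),\quad O(\log N)\quad\text{or}\quad O(1),\tag{5.1}$$
according as $H<2/3$, $H=2/3$ or $H>2/3$.

### 5.2 The integrated second moment

Put $A(\omega):=\int_{\mathbb T}e^{i\omega\cdot X_N}\dot X_N\,ds$, and define $B(\omega)$ in the same way from $Y_N-z$. The Fourier transform of $G$ is $-i\omega/|\omega|^2$. So the Fourier transform of $z\mapsto\mathrm{Lk}_N$ has modulus $|\omega\cdot(A(\omega)\times B(-\omega))|/|\omega|^2$.

By rotation invariance we may take $\omega$ along the third axis. Then $A^1$ and $A^2$ are uncorrelated, and $\mathbb E|A^1|^2=\mathbb E|A^2|^2=2\pi T(\omega)$, where
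$$T(\omega):=\frac12\int_{\mathbb T}f_N''\,e^{-|\omega|^2f_N/2}\,d\tau=\frac{|\omega|^2}4\int_{\mathbb T}(f_N')^2e^{-|\omega|^2f_N/2}\,d\tau .$$
The same holds for $B$. Plancherel's theorem gives
$$V_N=(2\pi)^{-3}\int_{\mathbb R^3}2(2\pi)^2\,T(\omega)^2|\omega|^{-2}\,d\omega .$$
Since $(2\pi)^{-3}\int|\omega|^2e^{-|\omega|^2b/2}\,d\omega=3(2\pi)^{-3/2}b^{-5/2}$, this equals $(2\pi)^2\Phi(f_N)$.

Now let $v(\tau):=N^{2H}f_N(\tau/N)$. This is the variogram of Section 3 with $u=0$ and with $N$ in the role of $n$, and $\Phi(f_N)=N^{2-3H}\Phi(v)$. The integrand of $\Phi(v)$ is at most the product of the values of $(v')^2v^{-5/4}$ at $\tau_1$ and $\tau_2$. By Lemma 3.2,
$$(v')^2v^{-5/4}\lesssim|\tau|^{-1/2}\wedge|\tau|^{\kappa-2}.$$
For $H<2/3$, dominated convergence gives $\Phi(v)\to\Phi(f_*)\in(0,\infty)$.

For $H=2/3$, formula (A.1) below gives $v'(\tau)\gtrsim\tau^{1/3}$ for $C\le\tau\le cN$. The integrand is then at least a constant times $\tau_1^{-2}$ on $C\le\tau_1\le\tau_2\le2\tau_1\le cN$, so $V_N\gtrsim\log N$. The remaining upper bounds follow from (5.1). This completes the proof of Theorem 2.1.

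## 6 Proofs of the limit laws

Proposition 2.1 requires one more lemma. Put $U_0:=Z_1$ and $U_i:=Z_{2^i}-Z_{2^{i-1}}$ for $i\ge1$; these fields are independent. Let $B_j(r)$ be the dyadic square of side $2\pi2^{-j}$ containing $r$. Define $R_j(r):=\sum_{i\ge0}R_{ij}(r)$, where
$$R_{ij}(r):=\begin{cases}2^{j(H-1)}\sup_{B_j(r)}|\nabla U_i|&\text{if }i\le j,\\[2pt]2^{jH}\sup_{B_j(r)}|U_i|&\text{if }i>j.\end{cases}$$
Then
$$\sup_{B_j(r)}|Z-Z(r)|+\sup_{B_j(r)}|Z_{2^j}-Z(r)|\lesssim2^{-jH}R_j(r).\tag{6.1}$$

**Lemma 6.1.** *Suppose $H<1$.*

(i) *There is a constant $C_0$ such that, almost surely, $\liminf_jR_j(r)\le C_0$ for every $r$.*

(ii) *For each fixed $r$, $\liminf_jR_j(r)=0$ almost surely.*

*Proof.* Put $\mu:=H\wedge(1-H)$ and $\chi_{ij}:=2^{\mu|i-j|}R_{ij}(r)$. The derivatives of each fixed order of $2^{iH}U_i(2^{-i}\cdot)$ are Gaussian with uniformly bounded variance. By Sobolev's inequality, the $C^2$ norm of this field on a square of fixed size has uniformly bounded exponential moments. For $i>j$, cover $B_j(r)$ by $4^{i-j}$ such squares. In all cases we obtain
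$$\log\mathbb Ee^{\chi_{ij}}\lesssim1+|i-j|.$$

(i) Choose $c$ so that $c\sum_j2^{-\mu|i-j|}\le1$. Independence over $i$ and Hölder's inequality over $j$ give
$$\mathbb E\exp\Big(c\sum_{j=1}^mR_j(r)\Big)\le\prod_i\prod_{j=1}^m\big(\mathbb Ee^{\chi_{ij}}\big)^{c2^{-\mu|i-j|}}\le e^{Cm}.$$
The sum depends on $r$ only through $B_m(r)$, and there are $4^m$ such squares. For $C_0$ large, the Borel–Cantelli lemma shows that $\sum_{j\le m}R_j(r)\le C_0m$ for all $r$ and all large $m$.

(ii) Fix $\varepsilon>0$. For $L$ large, $\sum_{|i-j|>L}R_{ij}\le\varepsilon/2$ with probability at least $1/2$, uniformly in $j$. The rescaled fields are tight in $C^1$ on bounded squares. So by Anderson's inequality, each of the remaining terms is at most $\varepsilon/(4L+2)$ with probability bounded away from zero. Independence gives $\inf_j\mathbb P\{R_j\le\varepsilon\}>0$, whence $\mathbb P\{\liminf_jR_j\le\varepsilon\}>0$. This is a tail event for $(U_i)$, so it has probability one. ∎

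*Proof of Proposition 2.1.* Suppose first that $H<2/3$. For $m\ge0$, write $\bar m:=m\vee1$. For $|\tau|\le2\pi/\bar m$,
$$\sum_{k>m}\frac{1-\cos k\tau}{k^{1+2H}}\gtrsim|\tau|^{2H},\qquad\sum_{k>m}\frac{1+\cos k\tau}{k^{1+2H}}\gtrsim\bar m^{-2H}.$$
For the first bound, use the terms with $2\pi<k|\tau|\le6\pi$. For the second, compare the terms $k$ and $2k$. The sum and difference of $(Z-Z_m)(r)$ and $(Z-Z_m)(r')$ are independent. Hence the density of this pair is bounded by
$$C\,\bar m^{3H}|r-r'|^{-3H}\tag{6.2}$$
whenever $r$ and $r'$ lie in a square of side $2\pi/\bar m$. Adding independent Gaussian noise preserves this bound.

Since $3H<2$, (6.2) is integrable. Taking $m=0$, dominated convergence shows that $\int_B\varphi_\varepsilon(Z)$ is Cauchy in $L^2$ for every square $B$. It also gives the stated moments. Call the limit $\alpha(B)$, so that $0\le\alpha(B)\le\alpha$. Clearly $\alpha=0$ on $I^c$.

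Let $A_j\in\mathcal F_{2^j}$ be the event that $|Z_{2^j}|\le C_12^{-jH}$ throughout some dyadic square $B$ of side $2\pi2^{-j}$. The coordinates of $Z-Z_{2^j}$ have variance of order $2^{-2jH}$. So on $A_j$, using (6.2) for the second bound,
$$\mathbb E[\alpha(B)\mid\mathcal F_{2^j}]\gtrsim2^{j(3H-2)},\qquad\mathbb E[\alpha(B)^2\mid\mathcal F_{2^j}]\lesssim2^{j(6H-4)}.$$
By the Cauchy–Schwarz inequality, $\mathbb P\{\alpha>0\mid\mathcal F_{2^j}\}\ge c>0$ on $A_j$. For $C_1$ large, (6.1) and Lemma 6.1(i) show that $A_j$ occurs infinitely often on $I$. Lévy's zero–one law then gives $\alpha>0$ almost surely on $I$. This proves (i).

For (ii), we first show that $Z(\mathbb T^2)$ has zero volume. When $H>2/3$, this follows from Hölder continuity.

When $H=2/3$, let $\nu$ be the image of Lebesgue measure under $Z$. By (6.1), if $R_j(r)\le b$, then the ball of radius $\varrho=Cb2^{-jH}$ about $Z(r)$ has $\nu$-measure at least $cb^{-3}\varrho^3$. By Lemma 6.1(ii) and Fubini's theorem, the upper density of $\nu$ is infinite $\nu$-almost everywhere. So $\nu$ is singular, and its density is zero Lebesgue-almost everywhere. But by Lemma 6.1(i), its upper density is positive at every point of $Z(\mathbb T^2)$. That set therefore has zero volume.

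Let $A\subset\mathbb T$ be a closed half circle. By Fubini's theorem, $\mathbb P\{0\in Z(A\times\mathbb T)\}=0$ for almost every $z$. Choose a smooth function $h$ with mean zero that equals $1$ on $A$. For every $z'\in\mathbb R^3$, the laws of $X+z'h$ and $X$ are equivalent, by the Cameron–Martin theorem. So the probability vanishes for every $z$. Two half circles cover $\mathbb T$, which proves (ii). ∎

*Proof of Theorem 2.2.* On $I^c$, uniform convergence and homotopy invariance give $\mathrm{Lk}_N=\mathrm{Lk}(X,Y)$ for all large $N$. With Proposition 2.1(ii), this proves (ii).

For (i), take $\delta,n,n'$ as in Section 4, and put $A_u:=N^{\kappa-1}(M^u-M^0)$. Let $\Xi$ be bounded and $\mathcal F_m$-measurable, with $m$ fixed. Put $\alpha_n:=\mathbb E[\alpha\mid\mathcal F_n]$, so that $\alpha_n\to\alpha$. Let $T$ be the first time that $[A]$ reaches $L$, with $T=1$ if it never does.

For $b\in\mathbb R$, the process $\exp(ibA_{u\wedge T}+b^2[A]_{u\wedge T}/2)$ is a bounded martingale. Hence, for $n\ge m$,
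$$\mathbb E\big[\Xi\,e^{ibA_T}\,e^{b^2([A]_T-\sigma_\delta^2\alpha_n)/2}\big]=\mathbb E\big[\Xi\,e^{-b^2\sigma_\delta^2\alpha_n/2}\big].$$
The last factor on the left is at most $e^{b^2L/2}$. By Proposition 4.1, it converges in probability to $\exp(-b^2(\sigma_\delta^2\alpha-L)_+/2)$. Also, $\limsup_N\mathbb P\{T<1\}\le\mathbb P\{\sigma_\delta^2\alpha\ge L\}$. Letting $N\to\infty$ and then $L\to\infty$, we obtain
$$\mathbb E[\Xi e^{ibA_1}]\to\mathbb E[\Xi e^{-b^2\sigma_\delta^2\alpha/2}].\tag{6.3}$$
By approximation in $L^1$, this extends to every bounded $\sigma(X,Y)$-measurable $\Xi$. Proposition 4.1 also gives $\mathbb EA_1^2\to\sigma_\delta^2\mathbb E\alpha$.

Summing (2.2) over the frequencies below $n$ and above $n'$ yields
$$\limsup_{N\to\infty}\mathbb E\big(N^{\kappa-1}\mathrm{Lk}_N-A_1\big)^2\lesssim\delta^{2-3H}+\delta^{1/2},\tag{6.4}$$
with a constant independent of $\delta$. Since $\mathbb E\alpha>0$, it follows that $\sigma_\delta$ has a limit $\sigma$ as $\delta\to0$, and that $N^{3H-2}\mathbb E\,\mathrm{Lk}_N^2\to\sigma^2\mathbb E\alpha$. By (6.3) and (6.4), $N^{\kappa-1}\mathrm{Lk}_N$ converges stably to $\sigma\alpha^{1/2}\mathcal N$.

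The constant $\sigma$ does not depend on $z$, and $\int\mathbb E\alpha\,dz=(2\pi)^2$. By (5.1) and dominated convergence, $N^{3H-2}V_N\to(2\pi)^2\sigma^2$. Theorem 2.1(ii) now identifies $\sigma=\sigma_H$.

Finally, if $H<2/3$, then (i) and Proposition 2.1(i) show that $|\mathrm{Lk}_N|\to\infty$ in probability on $I$. Together with the first paragraph, this proves (iii). ∎

## Appendix: Proofs of Lemmas 3.1–3.4

*Proof of Lemma 3.1.* The integral (2.1) is unchanged by rescaling. The rescaled loops are $x+R$ and $y+\tilde R$, where $R$ and $\tilde R$ are independent centred stationary Gaussian loops, independent of $\mathcal G_u$. By stationarity, $R(s),\dot R(s),\tilde R(t),\dot{\tilde R}(t)$ are independent, and $R(s)-\tilde R(t)$ has density $\varphi_w$. The integrand of (2.1) is absolutely integrable in expectation. So Fubini's theorem gives (3.2).

For $u<1$, (3.2) is a smooth function of $u$ and finitely many Brownian motions. For a smooth vector field $V$ and a smooth family of maps $\Psi_\varepsilon$ from a torus to $\mathbb R^3$, Stokes' theorem gives
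$$\frac d{d\varepsilon}\int V(\Psi)\cdot(\partial_s\Psi\times\partial_t\Psi)=\int(\operatorname{div}V)(\Psi)\,\partial_\varepsilon\Psi\cdot(\partial_s\Psi\times\partial_t\Psi).$$
We have $\operatorname{div}(G*\varphi_w)=\varphi_w$. So the derivative of (3.2) along a perturbation $(\delta x,\delta y)$ is
$$\int(\delta x(s)-\delta y(t))\cdot J(r)\,dr.$$
Summing the squares of the derivatives with respect to the Brownian coordinates with $n<k\le n'$ gives $Q_u$. Itô's formula identifies the quadratic variation. Continuity at $u=1$ follows from martingale convergence. ∎

*Proof of Lemma 3.2.* The variance bound is immediate. The upper bound on $v$ follows from $1-\cos b\le2\wedge b^2$. For the lower bound, keep only the terms with $k\le n\wedge(\pi n/|\tau|)$.

For $|\tau|\le1$, part (ii) follows by termwise estimation. Suppose then that $|\tau|\ge1$. Partial sums of $e^{ik\tau/n}$ are $O(n/|\tau|)$. Split
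$$v''(\tau)=2n^{2H-2}\sum_k\theta_kk^{1-2H}\cos(k\tau/n)$$
at $k=n/|\tau|$. Bound the lower part termwise, and sum the upper part by parts. This gives $|v''(\tau)|\lesssim|\tau|^{2H-2}+|\tau|^{-1}$.

Let $S(b):=\sum_{k\ge1}k^{-2H}\sin kb$. For $0<b<2\pi$, $S(b)$ equals $c_Hb^{2H-1}$ plus an odd function that is analytic on $(-2\pi,2\pi)$, where $c_H>0$. For $H\ne1/2$, this is the expansion of the polylogarithm (Olver et al., 2010, eq. 25.12.12), with $c_H=\Gamma(1-2H)\cos\pi H$. For $H=1/2$, $S(b)=(\pi-b)/2$.

The sequence $(1-\theta_k)k^{-2H}$ tends to zero and has total variation $O(n^{-2H})$. Summation by parts therefore gives
$$v'(\tau)=2n^{2H-1}S(\tau/n)+O(1/|\tau|).\tag{A.1}$$
The main term is $O(|\tau|^{2H-1})$, and its derivative is $O(|\tau|^{2H-2})$. This completes (ii).

For (iii) with $g\ge d$, apply (ii) at each endpoint. When $g<d$, (A.1) gives the bound $gd^{2H-2}+d^{-1}\lesssim\langle g\rangle^Hd^{H-1}$. ∎

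*Proof of Lemma 3.3.* (i) Put $\tau=s_2-s_1$. The variables $W_2-W_1$ and $W_2+W_1$ are orthogonal. The first has variance $w+v(\tau)$. The second has variance at least $cn^{2H}$, from the frequencies $k=1,2$. Their covariances with $\dot x^1(s_j)$ are $\pm v'(\tau)/2$. Both claims follow from Lemma 3.2, using $\pi_j\lesssim1$ when $|\tau|\le1$.

(ii) Label the points in order. For $j\ge2$, the distance from $s_j$ to the earlier points is $\varrho:=g_{j-1}-1\le\pi n$. We claim that
$$\operatorname{var}(W_j\mid W_1,\dots,W_{j-1})\gtrsim g_{j-1}^{2H}.\tag{A.2}$$
For $\varrho\le1$ this is supplied by $\zeta_j$.

For $\varrho>1$, take a smooth $\psi$ supported in $(-1,1)$, with $\psi(0)=1$ and $\int\psi=0$. Put $\phi:=\psi((\cdot-s_j)/\varrho)$. Its Fourier coefficients on $\mathbb T_n$ satisfy $\phi_0=0$ and $|\phi_k|\lesssim(\varrho/n)\langle k\varrho/n\rangle^{-3}$. Consequently
$$\sum_{|k|>n}|\phi_k|\lesssim\varrho^{-2},\qquad\sum_k|\phi_k|^2n^{-2H}|k|^{1+2H}\lesssim\varrho^{-2H}.$$
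Let $V=\sum_{i\le j}c_iW_i$ with $c_j=1$, and put $\hat c_k:=\sum_ic_ie^{iks_i/n}$. Then
$$\operatorname{var}V\gtrsim|c|^2+n^{2H}\sum_{0<|k|\le n}|k|^{-1-2H}|\hat c_k|^2.$$
By the Cauchy–Schwarz inequality,
$$1=\sum_ic_i\phi(s_i)=\sum_k\phi_k\hat c_k\lesssim(\varrho^{-H}+\varrho^{-2})(\operatorname{var}V)^{1/2}.$$
This proves (A.2), and hence the determinant bound.

The vector $(W_1,W_2-W_1,W_3-W_2,W_4-W_3)$ has the same covariance determinant. Its variances are at most a constant times $n^{2H},g_1^{2H},g_2^{2H},g_3^{2H}$. So its correlation matrix has determinant bounded below, and therefore smallest eigenvalue bounded below. This gives (3.3).

It remains to bound $\pi_j$, and we may assume $\rho_j\ge2$. By Lemma 3.2(ii),
$$|\operatorname{cov}(\dot x^1(s_j),W_1)|\lesssim n^H\rho_j^{H-1}.$$
Likewise,
$$|\operatorname{cov}(\dot x^1(s_j),W_{l+1}-W_l)|\lesssim g_l^H\rho_j^{H-1},$$
by Lemma 3.2(ii) if the $l$th gap adjoins $s_j$, and by Lemma 3.2(iii) otherwise. With (3.3), these give $|\operatorname{cov}(\dot x^1(s_j),V)|\lesssim\rho_j^{H-1}(\operatorname{var}V)^{1/2}$ for every $V$ in the span of the $W_i$. ∎

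*Proof of Lemma 3.4.* Add independent $N(0,w\,\mathrm{Id})$ vectors to the $m$ differences $x(s_j)-y(t_j)$, and call the result $\mathbf W$. Its three coordinate blocks are independent, each with covariance $\Sigma(\mathbf s)+\Sigma(\mathbf t)$.

The expectation in (3.4) is the density of $\mathbf W$ at $0$, multiplied by a conditional expectation given $\mathbf W=0$. The latter is a signed sum of conditional moments, each containing one coordinate of every $\dot x(s_j)$ and every $\dot y(t_j)$. The density equals
$$C\det(\Sigma(\mathbf s)+\Sigma(\mathbf t))^{-3/2}e^{-d^2/2},$$
where $d$ is the Mahalanobis length of $\mathbb E\mathbf W$. Considering the first difference alone gives $d^2\ge c|z|^2-C$.

Split each added vector into two independent halves, one attached to $x$ and one to $y$. Since $x$ and $y$ are independent, the projection of a coordinate of $\dot x(s_j)$ onto the span of $\mathbf W$ has norm at most $\pi_j\lesssim\rho_j^{H-1}$. The same holds for $y$. There are two consequences.

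- The conditional mean of a velocity is at most $C(1+d)\rho_j^{H-1}$. This includes the contribution $O(n^{H-1})$ of any shift.
- The conditional covariance of two velocities differs from the unconditional one by at most the product of their projection norms. The unconditional covariance is zero between $\dot x$ and $\dot y$, and is bounded by Lemma 3.2(ii) otherwise.

Wick's formula now bounds each conditional moment by $C(1+d)^{2m}\Gamma(\mathbf s)\Gamma(\mathbf t)$. The factor $(1+d)^{2m}$ is absorbed by $e^{-d^2/4}$, which proves the first inequality in (3.4). The second follows from $\det(A+B)\ge(\det A\,\det B)^{1/2}$ for positive definite $A$ and $B$. ∎
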